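\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{dfn*}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\dR{\mathbb R}
\newcommand\dN{\mathbb N}
\newcommand\cD{\mathcal D}
\newcommand\sS{\mathfrak S}
\newcommand\fra{\mathfrak a}
\newcommand\frb{\mathfrak b}
\newcommand\eps{\varepsilon}
\newcommand\ri{{\mathrm i}}
\newcommand\re{{\mathrm e}}
\newcommand\RS{\dR^n\backslash\Sigma}
\newcommand\Af{A_{\rm free}}
\newcommand\Ad{A_{\delta,\alpha}}
\newcommand\Ap{A_{\delta'\!,\beta}}
\newcommand\sess{\sigma_{\rm ess}}
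\DeclareMathOperator\dom{dom}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\Real{Re}

\begin{document}

\title[Resolvent power differences for $\delta$ and $\delta'$-interactions]
{An elementary proof of Schatten--von Neumann estimates for
$\delta$ and $\delta'$-interactions on hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the singular value estimates of Behrndt, Langer and
Lotoreichik for differences of resolvent powers of Schr\"odinger operators with
$\delta$ and $\delta'$-interactions on a compact hypersurface. It rests on
Poincar\'e's inequality on cubes and on the product rule. Extension theory,
Krein's formula and higher order elliptic regularity are not used. As a
by-product, the estimates are obtained for all powers and all bounded
potentials, so that the wave operators exist and are complete in every dimension
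without any smoothness of the potential. The accompanying results on
self-adjointness, spectra and $H^2$-regularity are also proved directly.
\end{abstract}

\maketitle

% *******************************************************************
\section{Introduction}
% *******************************************************************

The effect of a very thin layer on a quantum particle is commonly modelled by an
interaction of $\delta$ or $\delta'$-type on a hypersurface. The basic spectral
and scattering properties of the corresponding Schr\"odinger operators were
established by Behrndt, Langer and Lotoreichik in \cite[Theorems~A--D]{BLL13}.
Their results culminate in an estimate for the singular values of differences of
resolvent powers. The aim of this note is an elementary proof of that estimate,
which also removes its smoothness hypothesis on the potential; see Theorem~C
below. We start with the operators and the statements, and then describe earlier
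work and the method.

Let $n\ge2$, let $\Omega_\ri\subset\dR^n$ be a bounded domain with connected
$C^\infty$-boundary $\Sigma$, and put
$\Omega_\re=\dR^n\backslash\overline{\Omega_\ri}$. The outer normals of the two
domains are $\nu_\ri$ and $\nu_\re=-\nu_\ri$, and the restrictions of a function
$u$ to them are $u_\ri$ and $u_\re$. We set
\[
\begin{split}
  H^s(\RS)&:=H^s(\Omega_\ri)\oplus H^s(\Omega_\re),\\
  H^{3/2}_\Delta(\RS)&:=\bigl\{u\in H^{3/2}(\RS)\colon \Delta u\in L^2(\dR^n)\bigr\}.
\end{split}
\]
Here and below $\nabla$ and $\Delta$ are applied separately on the two sides of
$\Sigma$. A real potential $V\in L^\infty(\dR^n)$ is fixed once and for all, and
$\Af$ is the self-adjoint operator $-\Delta+V$ in $L^2(\dR^n)$ with domain
$H^2(\dR^n)$. The following operators are those of \cite{BLL13}.

\begin{dfn*}
Let $\alpha$ and $\beta$ be real functions on $\Sigma$ with
$\alpha,1/\beta\in L^\infty(\Sigma)$. The operator $\Ad$ acts as $-\Delta+V$ on
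the functions $u\in H^{3/2}_\Delta(\RS)$ with
\[
  u_\ri|_\Sigma=u_\re|_\Sigma,\qquad
  \partial_{\nu_\ri}u_\ri|_\Sigma+\partial_{\nu_\re}u_\re|_\Sigma=\alpha u_\ri|_\Sigma,
\]
and the operator $\Ap$ acts as $-\Delta+V$ on the functions
$u\in H^{3/2}_\Delta(\RS)$ with
\[
  \partial_{\nu_\re}u_\re|_\Sigma=-\partial_{\nu_\ri}u_\ri|_\Sigma,\qquad
  \beta\,\partial_{\nu_\re}u_\re|_\Sigma=u_\re|_\Sigma-u_\ri|_\Sigma .
\]
\end{dfn*}

The first two theorems are \cite[Theorems~A and~B]{BLL13}. We include short
proofs, so that nothing in this note depends on the results of \cite{BLL13}.

\begin{thmA}
Each of the operators $\Ad$ and $\Ap$ is self-adjoint and bounded from below in
$L^2(\dR^n)$, and has the same essential spectrum as $\Af$. For $V\equiv0$ this
essential spectrum is $[0,\infty)$, and the negative spectrum has finite total
multiplicity.
\end{thmA}

\begin{thmB}
The inclusion $\dom\Ad\subset H^2(\RS)$ holds when
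$\alpha\in W^{1,\infty}(\Sigma)$, and $\dom\Ap\subset H^2(\RS)$ holds when
$1/\beta\in W^{1,\infty}(\Sigma)$.
\end{thmB}

In the main theorem, $\sS_{p,\infty}$ stands for the class of compact operators
whose singular values satisfy $s_k=O(k^{-1/p})$ as $k\to\infty$.

\begin{thmC}
For every real $V\in L^\infty(\dR^n)$ and every $l\in\dN$ the following hold.
\begin{itemize}\setlength{\itemsep}{1ex}
\item[\rm (i)] If $\lambda\in\rho(\Ad)\cap\rho(\Af)$, then
\[
  (\Ad-\lambda)^{-l}-(\Af-\lambda)^{-l}\in\sS_{\frac{n-1}{2l+1},\infty}.
\]
\item[\rm (ii)] If $\lambda\in\rho(\Ap)\cap\rho(\Af)$, then
\[
  (\Ap-\lambda)^{-l}-(\Af-\lambda)^{-l}\in\sS_{\frac{n-1}{2l},\infty}.
\]
\end{itemize}
In every dimension $n\ge2$ the wave operators for the pairs $\{\Ad,\Af\}$ and
$\{\Ap,\Af\}$ exist and are complete.
\end{thmC}

This contains \cite[Theorems~C and~D]{BLL13}. There $V$ is required to be of
class $W^{2m-2,\infty}$ near $\Sigma$, the estimates are proved for $l\le m$, and
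the wave operators are obtained for $2m-2>n-4$ and $2m-2>n-3$, respectively. If
the operators are defined by their quadratic forms, then our proof of Theorem~C
applies without change to Lipschitz hypersurfaces.

Estimates of this kind go back to Birman \cite{B62}; see also
\cite{BLL13b,G84}. The proof in \cite{BLL13} constructs two quasi boundary
triples with the help of layer potentials and factorizes the resolvent
differences by Krein's formula. Elliptic regularity of order $2l$ and the
singular values of Sobolev embeddings on $\Sigma$ then control the factors which
contain unperturbed resolvents. The perturbed resolvents are handled by an
induction in operator ideals, and the $\delta'$-case passes through the Neumann
operator. Further boundary conditions are treated by means of Krein-type formulae
in \cite{MPS16}. For $l=1$ and smooth data, pseudodifferential methods give
asymptotics which show that the exponents are optimal \cite{BGLL15}. Closest to
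our approach is the work of Rozenblum \cite{R26}, who replaces extension theory
by quadratic forms and estimates differences of resolvents and of their powers
for $\delta$-type perturbations by general singular measures. He assumes smooth
coefficients and relies on higher order Sobolev spaces and on eigenvalue bounds
for Birman--Schwinger operators with singular weights. For $V\equiv0$,
completeness of the wave operators for Lipschitz hypersurfaces was proved in
\cite{MP19}.

We do not show that $u_j=(A-\lambda)^{-j}f$ is smooth near $\Sigma$, where $A$ is
one of the three operators. Instead we show that it is \emph{small} there, once
$f$ satisfies $O(h^{1-n})$ linear conditions:
\begin{equation}\label{idea}
  \|r^{-2j}u_j\|\le C\|f\|,\qquad r=\min\{1,\,h+\dist(\cdot,\Sigma)\},\quad 0<h\le1.
\end{equation}
The conditions say that certain mean values over small cubes vanish. They produce
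a Hardy inequality with an arbitrarily small constant, and this constant absorbs
the error term in the weighted energy identity for $u_j$. The argument is the
same for all three operators and all $\lambda\in\rho(A)$. A telescoping sum then
turns \eqref{idea} into Theorem~C.

The ingredients are classical. Bounding singular values by Poincar\'e's
inequality on a partition into cubes is the piecewise constant case of the method
of Birman and Solomyak \cite{BS67}. The weighted energy identity is the one
behind Agmon's decay estimates \cite{A82} and the IMS localization formula.
Bebendorf and Hackbusch \cite{BH03} combined energy estimates with Poincar\'e's
inequality to obtain low rank approximations for equations with rough
coefficients. The quadratic forms come from \cite{BEKS94} and
\cite[Proposition~3.15]{BLL13}, and the device of testing a resolvent difference
against solutions of the two problems can be found, e.g., in \cite{BEL14}. What
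appears to be new is the estimate \eqref{idea} and its use for resolvent powers.

Section~\ref{sec:prel} provides a criterion for membership in $\sS_{p,\infty}$
and two inequalities for $H^1$-functions. In Section~\ref{sec:ops} the operators
are constructed from forms and identified with those defined above. This
identification is the only place where the smoothness of $\Sigma$ and elliptic
regularity (of second order) are used. Theorem~C is proved in
Section~\ref{sec:main}.

% *******************************************************************
\section{Preliminaries}\label{sec:prel}
% *******************************************************************

This section contains the two lemmas on which the proof is based. From now on,
except in Section~\ref{sec:dom}, $\Omega_\ri$ may be any bounded Lipschitz
domain. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the
norm in $L^2(\dR^n)$, also for vector-valued functions, and add a subscript for
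the $L^2$-space of a subset or of $\Sigma$. The parameter $h$ always lies in
$(0,1]$. Constants $C$ may change from line to line, but never depend on $h$ or
on the functions being estimated.

\subsection{A criterion for $\sS_{p,\infty}$-classes}

The singular values of a compact operator $T$ are given by
$s_{k+1}(T)=\min\{\|T-F\|\colon\rank F\le k\}$; see \cite[II.\S2]{GK69}. We use
this fact in the following standard way.

\begin{lem}\label{lem:sv}
Let $T$ be a bounded operator in $L^2(\dR^n)$ and let $q>0$. Suppose that for
every $h$ there are closed subspaces $Y$ and $Z$ of codimension at most
$Ch^{1-n}$ such that
\[
  |(Tf,g)|\le Ch^q\|f\|\,\|g\|,\qquad f\in Y,\ g\in Z.
\]
Then $T\in\sS_{\frac{n-1}{q},\infty}$.
\end{lem}

\begin{proof}
Let $P_Y$ and $P_Z$ be the orthogonal projections onto $Y$ and $Z$. Then
$\|P_ZTP_Y\|\le Ch^q$, and $T-P_ZTP_Y=(I-P_Z)T+P_ZT(I-P_Y)$ has rank at most
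$2Ch^{1-n}$. Thus $T$ is compact, and for $k\ge2C$ the choice
$h=(2C/k)^{1/(n-1)}$ gives $s_{k+1}(T)\le C(2C/k)^{q/(n-1)}$.
\end{proof}

\subsection{Sobolev spaces, traces and a Hardy inequality}\label{sec:hardy}

Recall that $H^1(\dR^n)$ is the closed subspace of $H^1(\RS)$ on which the two
traces agree. Put
\[
  d(x):=\dist(x,\Sigma),\qquad r=r_h:=\min\{1,\,h+d\}.
\]
The weight $r$ is Lipschitz, $|\nabla r|\le1$, $h\le r\le1$, and $r=h$ on
$\Sigma$.

In suitable Cartesian coordinates centred at any of its points, $\Sigma$ is
locally the graph $x_n=\psi(x')$ of a Lipschitz function. For small $s>0$ the two
maps
\[
  y=(y',y_n)\mapsto\bigl(x',\psi(x')\pm sy_n\bigr),\qquad
  x'=s\bigl(y'-(\tfrac12,\dots,\tfrac12)\bigr),
\]
are bi-Lipschitz from the cube $Q=(0,1)^n$ onto one-sided neighbourhoods of that
point. By compactness we can fix finitely many such maps $\Phi_1,\dots,\Phi_J$,
taken in pairs, such that the images of the face $y_n=0$ cover $\Sigma$. Let
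$U:=\bigcup_m\Phi_m(Q)$. Then $U\cup\Sigma$ is a neighbourhood of $\Sigma$ and
$d(\Phi_m(y))$ is comparable with $y_n$. Hence, for some $c>0$ independent
of~$h$,
\begin{equation}\label{chart}
  c\,(h+y_n)\le r(\Phi_m(y))\le C(h+y_n)\ \ \text{on }Q,\qquad
  r\ge c\ \ \text{outside }U\cup\Sigma.
\end{equation}
Composition with $\Phi_m$ preserves $H^1$ and changes the $L^2$-norms of a
function, of its gradient and of its trace by bounded factors only.

\begin{lem}\label{lem:hardy}
The following statements hold.
\begin{itemize}\setlength{\itemsep}{1ex}
\item[\rm (i)] For all $v\in H^1(\RS)$ and all $h$,
\[
  \|v_\ri|_\Sigma\|_\Sigma^2+\|v_\re|_\Sigma\|_\Sigma^2
  \le Ch\bigl(\|\nabla v\|^2+\|v/r\|_U^2\bigr).
\]
\item[\rm (ii)] For every $\eps>0$ there is a constant $C_\eps$ such that, for
every $h$, there is a closed subspace $X_{\eps,h}\subset H^1(\RS)$ of codimension
at most $C_\eps h^{1-n}$ with
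\[
  \|v/r\|_U\le\eps\|\nabla v\|,\qquad v\in X_{\eps,h}.
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $w=v\circ\Phi_m\in H^1(Q)$. We square the identity
$w(y',0)=w(y',t)-\int_0^t\partial_nw\,dy_n$ and average over $t\in(0,h)$. For
almost all $y'$ this gives
\[
  |w(y',0)|^2\le\int_0^h\Bigl(\frac2h|w|^2+2h|\partial_nw|^2\Bigr)dy_n
  \le8h\int_0^1\Bigl(\frac{|w|^2}{(h+y_n)^2}+|\partial_nw|^2\Bigr)dy_n .
\]
Now integrate over $y'$, sum over $m$ and use \eqref{chart}.

(ii) Let $K\ge0$ be the smallest integer with $2^{-K}\le h$. The hyperplanes
$y_n=2^{-k}$, $1\le k\le K$, cut $Q$ into layers of heights
$2^{-1},\dots,2^{-K}$ and a bottom layer of height $2^{-K}$. On a layer of
height $t$ we have $h+y_n\ge t$. Fix $M\in\dN$ and divide each layer of height
$t$ into $M^nt^{1-n}$ cubes of side $t/M$. As $n\ge2$, the total number of cubes
is
\[
  M^n\Bigl(2^{K(n-1)}+\sum_{k=1}^K2^{k(n-1)}\Bigr)\le3M^n(2/h)^{n-1}.
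\]
Let $X$ consist of all $v$ such that each $w=v\circ\Phi_m$ has mean value zero on
each of these cubes. This is a closed subspace of codimension at most
$3JM^n(2/h)^{n-1}$. If $v\in X$ and $Q'$ is one of the cubes, of side $t/M$, then
Poincar\'e's inequality yields
\[
  \int_{Q'}\frac{|w|^2}{(h+y_n)^2}\,dy\le\frac1{t^2}\int_{Q'}|w|^2\,dy
  \le\frac1{\pi^2M^2}\int_{Q'}|\nabla w|^2\,dy.
\]
Summing over $Q'$ and $m$ and using \eqref{chart}, we obtain
$\|v/r\|_U\le C_0M^{-1}\|\nabla v\|$, where $C_0$ depends only on $\Sigma$ and
the maps $\Phi_m$. It remains to choose $M\ge C_0/\eps$.
\end{proof}

% *******************************************************************
\section{Self-adjoint operators with surface interactions}\label{sec:ops}
% *******************************************************************

In this section both kinds of interaction are treated together. We prove
Theorem~B and, apart from the statement on essential spectra, Theorem~A.

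\subsection{Forms, semi-boundedness and negative spectra}

\begin{dfn}\label{def:form}
Define a space $\cD$ and a map $\tau\colon\cD\to L^2(\Sigma)$ in one of two ways:
\begin{alignat*}{3}
  &\text{type }\delta\colon &\qquad \cD&=H^1(\dR^n), &\qquad \tau v&=v|_\Sigma;\\
  &\text{type }\delta'\colon & \cD&=H^1(\RS), & \tau v&=v_\re|_\Sigma-v_\ri|_\Sigma.
\end{alignat*}
The form of the respective type with real coefficient
$\theta\in L^\infty(\Sigma)$ is
\[
  \fra[u,v]:=(\nabla u,\nabla v)+(Vu,v)-(\theta\tau u,\tau v)_\Sigma,\qquad u,v\in\cD.
\]
\end{dfn}

\begin{prop}\label{prop:form}
The form $\fra$ is densely defined, symmetric, closed and bounded from below, and
\begin{equation}\label{garding}
  \|\nabla v\|^2\le2\fra[v,v]+C\|v\|^2,\qquad v\in\cD.
\end{equation}
If $V\equiv0$, then the negative spectrum of the associated self-adjoint operator
$A$ has finite total multiplicity.
\end{prop}

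\begin{proof}
Clearly $\fra$ is densely defined and symmetric. By Lemma~\ref{lem:hardy}\,(i),
\begin{equation}\label{small}
  |(\theta\tau v,\tau v)_\Sigma|\le\tfrac12\bigl(\|\nabla v\|^2+\|v/r\|_U^2\bigr),
  \qquad v\in\cD,
\end{equation}
for one sufficiently small $h$, which we fix in this proof. Since
$\|v/r\|_U\le h^{-1}\|v\|$, we obtain \eqref{garding}, and
$\fra[v,v]+C\|v\|^2$ is equivalent to $\|v\|_{H^1}^2$ for large $C$. So $\fra$ is
closed and bounded from below, and defines a semi-bounded self-adjoint operator
$A$ by the first representation theorem \cite[Theorem~VI.2.1]{K95}.

If $V\equiv0$, then \eqref{small} and Lemma~\ref{lem:hardy}\,(ii) give
$\fra[v,v]\ge0$ on $\cD\cap X_{1,h}$. The spectral subspace of $A$ for
$(-\infty,0)$ lies in $\cD$, and $\fra$ is negative definite on it. Hence it
meets $X_{1,h}$ only in $0$ and is finite-dimensional.
\end{proof}

We call $A$ the \emph{operator of type $\delta$ or $\delta'$ with coefficient
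$\theta$}. For $\theta=0$, type $\delta$ gives $\Af$, and type $\delta'$ gives
the direct sum $A_{\rm N}$ of the Neumann realizations of $-\Delta+V$ on
$\Omega_\ri$ and $\Omega_\re$.

\subsection{Interface conditions and $H^2$-regularity}\label{sec:dom}

In this subsection $\Sigma$ is $C^\infty$-smooth. We use the following textbook
facts for $\Omega=\Omega_\ri$ and $\Omega=\Omega_\re$; see \cite{LM72,McL00}.

\begin{itemize}\setlength{\itemsep}{1ex}
\item[(a)] The map $u\mapsto u|_\Sigma$ is bounded from $H^1(\Omega)$ onto
$H^{1/2}(\Sigma)$. The map $u\mapsto(u|_\Sigma,\partial_\nu u|_\Sigma)$ from
$H^2(\Omega)$ to $H^{3/2}(\Sigma)\times H^{1/2}(\Sigma)$ has a bounded right
inverse. If $u\in H^{3/2}(\Omega)$ and $\Delta u\in L^2(\Omega)$, then
$\partial_\nu u|_\Sigma\in L^2(\Sigma)$ and
\[
  (\nabla u,\nabla v)_\Omega=(-\Delta u,v)_\Omega+(\partial_\nu u|_\Sigma,v|_\Sigma)_\Sigma,
  \qquad v\in H^1(\Omega).
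\]
\item[(b)] If $u\in H^1(\Omega)$, $F\in L^2(\Omega)$ and
$(u,v)_{H^1(\Omega)}=(F,v)_\Omega$ for all $v\in H^1(\Omega)$, then
$u\in H^2(\Omega)$ and $\|u\|_{H^2(\Omega)}\le C\|F\|_\Omega$. This also holds
for $\Omega=\dR^n$.
\item[(c)] By interpolation, an operator which is bounded from
$H^{-1/2}(\Sigma)$ to $H^1(\Omega)$ and from $H^{1/2}(\Sigma)$ to $H^2(\Omega)$
maps $L^2(\Sigma)$ into $H^{3/2}(\Omega)$. Likewise, multiplication by a function
in $W^{1,\infty}(\Sigma)$ preserves $H^{1/2}(\Sigma)$.
\end{itemize}

The next proposition contains Theorem~B. Together with
Proposition~\ref{prop:form} it gives the assertions of Theorem~A on
self-adjointness, lower bounds and negative spectra.

\begin{prop}\label{prop:dom}
The operator of type $\delta$ with coefficient $\theta=\alpha$ is $\Ad$, and the
operator of type $\delta'$ with coefficient $\theta=1/\beta$ is $\Ap$. In both
cases the domain lies in $H^2(\RS)$ if $\theta\in W^{1,\infty}(\Sigma)$.
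\end{prop}

\begin{proof}
Let $u\in H^{3/2}_\Delta(\RS)$ and $\varphi\in L^2(\Sigma)$. By (a), the identity
\begin{equation}\label{weak}
  (\nabla u,\nabla v)=(-\Delta u,v)+(\varphi,\tau v)_\Sigma\qquad\text{for all }v\in\cD
\end{equation}
is equivalent to
\begin{equation}\label{strong}
\begin{aligned}
  \partial_{\nu_\ri}u_\ri|_\Sigma+\partial_{\nu_\re}u_\re|_\Sigma&=\varphi
  &&\text{for type }\delta,\\
  \partial_{\nu_\re}u_\re|_\Sigma=-\partial_{\nu_\ri}u_\ri|_\Sigma&=\varphi
  &&\text{for type }\delta'.
\end{aligned}
\end{equation}
Let $A$ be the operator associated with $\fra$. Test functions in
$C_0^\infty(\RS)$ show that $A$ acts as $-\Delta+V$. Hence $\dom A$ consists of
those $u\in\cD$ with $\Delta u\in L^2(\dR^n)$ which satisfy \eqref{weak} with
$\varphi=\theta\tau u$. For this $\varphi$, the conditions $u\in\cD$ and
\eqref{strong} are the interface conditions from the introduction. So only the
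regularity of the functions in $\dom A$ remains to be proved.

By the Riesz theorem the relation
$(P\varphi,v)_{H^1}=\langle\varphi,\tau v\rangle$, $v\in\cD$, defines a bounded
operator $P\colon H^{-1/2}(\Sigma)\to\cD$. If $\varphi\in H^{1/2}(\Sigma)$, then
(a) provides $z\in H^2(\RS)$ which satisfies \eqref{strong},
$z_\ri|_\Sigma=z_\re|_\Sigma=0$ and $\|z\|_{H^2}\le C\|\varphi\|_{H^{1/2}}$. Then
$z\in\cD$, and \eqref{weak} gives $(P\varphi-z,v)_{H^1}=(\Delta z-z,v)$ for
$v\in\cD$. By (b), $P$ is therefore bounded from $H^{1/2}(\Sigma)$ to $H^2(\RS)$,
and by (c) it maps $L^2(\Sigma)$ into $H^{3/2}(\RS)$.

Now let $u\in\dom A$ and $\varphi=\theta\tau u\in L^2(\Sigma)$. By \eqref{weak}
we have $(u-P\varphi,v)_{H^1}=(u-\Delta u,v)$ for $v\in\cD$, so that
$u-P\varphi\in H^2(\RS)$ by (b). Thus $u\in H^{3/2}(\RS)$. If
$\theta\in W^{1,\infty}(\Sigma)$, then $\varphi\in H^{1/2}(\Sigma)$ and hence
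$u\in H^2(\RS)$.
\end{proof}

% *******************************************************************
\section{Singular values of resolvent power differences and wave operators}
\label{sec:main}
% *******************************************************************

We first prove the weighted estimate \eqref{idea} for a single operator, and then
compare two operators. Theorem~C is obtained in a slightly more general form.

\subsection{A weighted estimate for resolvent powers}

Let $\fra$ be a form of either type and let $w$ be a real bounded Lipschitz
function on $\dR^n$. Multiplication by $w$ preserves $\cD$, and
$\tau(wu)=w|_\Sigma\,\tau u$. By the product rule,
$|\nabla(wu)|^2=\Real\bigl(\nabla u\cdot\nabla(w^2\overline u)\bigr)+|u\nabla w|^2$,
and therefore
\begin{equation}\label{ims}
  \fra[wu,wu]=\Real\fra[u,w^2u]+\|u\nabla w\|^2,\qquad u\in\cD.
\end{equation}

\begin{prop}\label{prop:weight}
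Let $A$ be an operator of type $\delta$ or $\delta'$, let $\lambda\in\rho(A)$ and
$l\in\dN$. For every $h$ there is a closed subspace $Y\subset L^2(\dR^n)$ of
codimension at most $Ch^{1-n}$ such that, for $f\in Y$ and $j=1,\dots,l$, the
functions $u_j=(A-\lambda)^{-j}f$ satisfy
\begin{equation}\label{weighted}
  \|r^{-2j}u_j\|+\|r^{1-2j}\nabla u_j\|\le C\|f\|
\end{equation}
and
\begin{equation}\label{trace}
  \|\tau u_j\|_\Sigma\le Ch^{2j-1/2}\|f\|.
\end{equation}
\end{prop}

\begin{proof}
For the moment let $f=u_0\in L^2(\dR^n)$ be arbitrary. Put
\[
  w_j:=r^{1-2j},\qquad z_j:=w_ju_j,\qquad N_j:=\|r^{-2j}u_j\|=\|z_j/r\|.
\]
Then $N_0=\|f\|$, and $\|z_j\|\le N_j<\infty$ because $h\le r\le1$. For $j\ge1$
we have $\|u_j\nabla w_j\|\le(2j-1)N_j$ and $w_j^2=r^{-2(j-1)}r^{-2j}$. Since
$Au_j=u_{j-1}+\lambda u_j$, the identity \eqref{ims} yields
\[
\begin{split}
  \fra[z_j,z_j]&=\Real\,(u_{j-1}+\lambda u_j,w_j^2u_j)+\|u_j\nabla w_j\|^2\\
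  &\le N_{j-1}N_j+\bigl(|\lambda|+(2j-1)^2\bigr)N_j^2 .
\end{split}
\]
By \eqref{garding} there is thus a constant $C_1>0$, independent of $h$ and $f$,
such that
\begin{equation}\label{energy}
  \|\nabla z_j\|\le C_1(N_{j-1}+N_j),\qquad j=1,\dots,l.
\end{equation}

Now apply Lemma~\ref{lem:hardy}\,(ii) with $\eps=1/(2C_1)$ and define
\[
  Y:=\bigl\{f\in L^2(\dR^n)\colon z_1,\dots,z_l\in X_{\eps,h}\bigr\}.
\]
For fixed $h$ the linear maps $f\mapsto z_j$ are bounded from $L^2(\dR^n)$ to
$H^1(\RS)$. Hence $Y$ is closed and has codimension at most $lC_\eps h^{1-n}$.
Let $f\in Y$. Using $r\ge c$ outside $U\cup\Sigma$, then
Lemma~\ref{lem:hardy}\,(ii), and finally \eqref{energy}, we find
\[
  N_j\le\|z_j/r\|_U+c^{-2j}\|u_j\|
  \le\eps\|\nabla z_j\|+C\|f\|
  \le\tfrac12(N_{j-1}+N_j)+C\|f\|.
\]
So $N_j\le N_{j-1}+2C\|f\|$. By induction and \eqref{energy},
\begin{equation}\label{zbound}
  N_j+\|\nabla z_j\|\le C\|f\|,\qquad j=1,\dots,l.
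\end{equation}
This implies \eqref{weighted}, because $w_j\nabla u_j=\nabla z_j-u_j\nabla w_j$.
Finally, $r=h$ on $\Sigma$ gives $\tau u_j=h^{2j-1}\tau z_j$, and
$\|\tau z_j\|_\Sigma\le Ch^{1/2}\|f\|$ by Lemma~\ref{lem:hardy}\,(i) and
\eqref{zbound}. This proves \eqref{trace}.
\end{proof}

\subsection{Resolvent power differences for pairs of operators}

\begin{thm}\label{thm:main}
Let each of $A$ and $B$ be an operator of type $\delta$ or $\delta'$, with the
same Lipschitz hypersurface $\Sigma$ and the same real $V\in L^\infty(\dR^n)$.
Then, for all $l\in\dN$ and $\lambda\in\rho(A)\cap\rho(B)$,
\[
  T:=(A-\lambda)^{-l}-(B-\lambda)^{-l}\in\sS_{\frac{n-1}{2l},\infty}.
\]
If $A$ and $B$ are of the same type, then $T\in\sS_{\frac{n-1}{2l+1},\infty}$.
\end{thm}

\begin{proof}
Let $\fra$, $\frb$ be the forms and $\theta_A$, $\theta_B$ the coefficients of
$A$, $B$. Let $Y$ and $Z$ be the subspaces given by
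Proposition~\ref{prop:weight} for $(A,\lambda)$ and $(B,\overline\lambda)$,
respectively. For $f\in Y$ and $g\in Z$ with $\|f\|=\|g\|=1$ put
$u_j=(A-\lambda)^{-j}f$ and $v_k=(B-\overline\lambda)^{-k}g$. Then
$(Tf,g)=(u_l,v_0)-(u_0,v_l)$ is the telescoping sum of the $l$ numbers
\[
  t_j:=(u_j,v_{k-1})-(u_{j-1},v_k),\qquad j=1,\dots,l,\quad k=l+1-j.
\]
By Lemma~\ref{lem:sv} it suffices to show that $|t_j|\le Ch^{2l}$, and that
$|t_j|\le Ch^{2l+1}$ if the types agree. We use the equations for $v_k$ and $u_j$
in the form
\begin{equation}\label{eqs}
\begin{aligned}
  (\psi,v_{k-1})&=\frb[\psi,v_k]-\lambda(\psi,v_k), &\quad \psi&\in\dom\frb,\\
  (u_{j-1},\varphi)&=\fra[u_j,\varphi]-\lambda(u_j,\varphi), & \varphi&\in\dom\fra.
\end{aligned}
\end{equation}

If the types agree, we may take $\psi=u_j$ and $\varphi=v_k$. Subtracting and
using \eqref{trace}, we obtain
\[
  |t_j|=\bigl|\bigl((\theta_A-\theta_B)\tau u_j,\tau v_k\bigr)_\Sigma\bigr|
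  \le Ch^{2j-1/2}h^{2k-1/2}=Ch^{2l+1}.
\]

In general, let $\eta:=\min\{1,d/h\}$ and take $\psi=\eta u_j$ and
$\varphi=\eta v_k$. These functions have zero traces on both sides of $\Sigma$.
So they belong to both form domains, and the surface terms in \eqref{eqs} vanish.
On subtraction the terms with $V$, with $\lambda$ and with
$\eta\nabla u_j\cdot\nabla\overline{v_k}$ cancel, and we are left with
\[
  (\eta u_j,v_{k-1})-(u_{j-1},\eta v_k)
  =(u_j\nabla\eta,\nabla v_k)-(\nabla u_j,v_k\nabla\eta).
\]
Outside $S:=\{d\le h\}$ we have $\eta=1$, and $|\nabla\eta|\le1/h$ on $S$. Hence
\[
\begin{split}
  |t_j|\le{}&\|u_j\|_S\|v_{k-1}\|_S+\|u_{j-1}\|_S\|v_k\|_S\\
  &+h^{-1}\|u_j\|_S\|\nabla v_k\|_S+h^{-1}\|\nabla u_j\|_S\|v_k\|_S .
\end{split}
\]
As $r\le2h$ on $S$, it follows from \eqref{weighted} that
$\|u_i\|_S\le Ch^{2i}$ and $\|\nabla u_i\|_S\le Ch^{2i-1}$ for $1\le i\le l$. The
first bound is trivial for $i=0$, and the same bounds hold for $v_i$. Each of the
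four products is therefore at most $Ch^{2j+2k-2}=Ch^{2l}$.
\end{proof}

\begin{cor}\label{cor:wave}
Let $A$ and $B$ be as in Theorem~\ref{thm:main}. Then $\sess(A)=\sess(B)$, and
the wave operators for the pair $\{A,B\}$ exist and are complete. In particular,
the absolutely continuous parts of $A$ and $B$ are unitarily equivalent.
\end{cor}

\begin{proof}
For $l=1$ the theorem shows that the resolvent difference is compact, so the
essential spectra coincide by Weyl's theorem. Next choose a real $\lambda$ below
both spectra and $l$ with $2l>n-1$. Then the singular values of
$(A-\lambda)^{-l}-(B-\lambda)^{-l}$ are summable. By the Birman--Kato theorem
\cite[Theorem~X.4.8]{K95}, the wave operators for two semi-bounded self-adjoint
operators exist and are complete whenever such a difference is of trace class.
\end{proof}

Now take $B=\Af$, which is of type $\delta$. By Proposition~\ref{prop:dom}, $\Ad$
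is of type $\delta$ and $\Ap$ is of type $\delta'$. Theorem~\ref{thm:main} and
Corollary~\ref{cor:wave} therefore give Theorem~C. Since
$\sess(\Af)=[0,\infty)$ for $V\equiv0$, they also complete the proof of
Theorem~A.

\begin{rem}
With $B=A_{\rm N}$, Theorem~\ref{thm:main} gives the class
$\sS_{\frac{n-1}{2l+1},\infty}$ for the pair $\{\Ap,A_{\rm N}\}$ and the class
$\sS_{\frac{n-1}{2l},\infty}$ for the pair $\{\Af,A_{\rm N}\}$. Thus it contains
all the estimates for resolvent power differences in \cite[Section~4]{BLL13},
again with no smoothness of $V$. The Krein formulae and Birman--Schwinger
principles of \cite[Section~3]{BLL13} are not part of Theorems~A--D of that
paper; they are neither used nor reproved here.
\end{rem}

\end{document}
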